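# Book Embeddings of Planar Graphs with Three Pages per Vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every planar graph has a book embedding in which each vertex is incident to edges on at most three pages, although four pages may be needed in total. The bound is tight. So the maximum *local page number* of planar graphs is three, where Merker and Ueckerdt had left open whether it is three or four. The bound does not extend to $K_5$-minor-free graphs: for every $k\ge 3$ we construct a $k$-tree with local page number $k+1$. This is also tight, and it closes the gap between $k$ and $k+1$ for graphs of treewidth $k$.

## 1 Introduction

A *book embedding* of a graph arranges the vertices in a linear order, called the *spine*, and distributes the edges over *pages* so that no two edges on a common page cross. Here two edges *cross* if their four ends alternate along the spine. The *page number* is the smallest number of pages in such an embedding. Bernhart and Kainen [2] showed that two pages suffice exactly for the subgraphs of Hamiltonian planar graphs. For general planar graphs, four pages are sufficient [13] and sometimes necessary [1, 14].

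Merker and Ueckerdt [8] proposed to count the pages at each vertex separately. A vertex is *incident* to a page if one of its edges lies on that page. The *local page number* of a graph is the smallest $k$ for which it has a book embedding with every vertex incident to at most $k$ pages. They constructed a planar graph with local page number at least three and left open whether some planar graph needs four. To our knowledge, four has remained the best upper bound. Our main result answers the question.

**Theorem 1.** *Every planar graph has a book embedding in which every vertex is incident to at most three pages.*

Together with the example from [8], this shows that the maximum local page number of planar graphs is exactly three.

The bound of four follows from sparsity alone. Orient the edges with out-degree at most three, and give each vertex a page of its own for its incoming edges. This works for all $K_5$-minor-free graphs, so one may ask whether Theorem 1 holds for them as well. Our second result shows that it fails already for 3-trees. A *$k$-tree* is built from a clique on $k$ vertices by repeatedly joining a new vertex to all vertices of an existing $k$-clique.

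**Theorem 2.** *For every $k\ge 3$ there is a $k$-tree with local page number $k+1$.*

The previous lower bound for treewidth $k$ was $k$ [8], and $k+1$ pages always suffice, even in total [6]. The case $k=3$ shows that the maximum local page number of $K_5$-minor-free graphs is exactly four.

**Related work.** Our starting point is the work of Chaplick, Förster, Hoffmann, and Kaufmann [3] on monotone arc diagrams. To draw a Kleetope, they remove its degree-three vertices and draw the rest so that every face has a place on the spine from which its three corners can be reached. The removed vertices then return at no cost. For general triangulations they also plug inductively obtained diagrams into separating triangles. We combine these two ideas: a degree-three vertex holds the place for everything inside a triangle. In [3], access to the corners is paid for with edges that cross the spine. We obtain it by keeping one page in reserve at all but one of the inner vertices.

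Triangulations without separating triangles are Hamiltonian by a theorem of Whitney [12], and we use Thomassen's refinement [10] of this line of results. Heath [7] showed that planar 3-trees fit on three pages. Dujmović and Wood [4] and Vandenbussche, West, and Yu [11] constructed $k$-trees with page number $k+1$, for $k\ge3$. Like them and [8], we find regular patterns among many vertices attached to one clique. The new difficulty in Theorem 2 is that the total number of pages is unrestricted. Local page numbers of complete graphs are studied in [5], and the analogous notion for queue layouts in [9].

**Outline.** We prove Theorem 1 in Sections 2–4 and Theorem 2 in Section 5.

## 2 Overview of the Construction

All graphs are simple. An edge *passes over* a vertex if the vertex lies strictly between its ends on the spine. Two edges without a common end cross if and only if one of them passes over exactly one end of the other.

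Let $G$ be a plane triangulation with outer triangle $xyz$. The remaining vertices are *inner* vertices. Let $G^-$ denote $G$ without the edges $xy$, $yz$, and $zx$. A book embedding of $G^-$ is *valid* if it satisfies the following invariants.

- **(I1)** The spine starts with $x$ and ends with $y,z$.
- **(I2)** There are three distinct pages $X,Y,Z$ such that all edges at $x$ lie on $X$, all edges at $y$ lie on $Y$, and all edges at $z$ lie on $Z$.
- **(I3)** Every inner vertex is incident to at most three pages.

The pages $X,Y,Z$ may also hold edges between inner vertices. Theorem 1 reduces to the following statement.

**Lemma 3.** *Let $G$ be a plane triangulation with at least one inner vertex, and label its outer vertices $x,y,z$ arbitrarily. Then $G^-$ has a valid embedding.*

*Proof of Theorem 1 assuming Lemma 3.* Every planar graph is a subgraph of a plane triangulation $G$ on at least four vertices. Take a valid embedding of $G^-$ and put the three outer edges on one new page. They pairwise share an end, so they do not cross. The outer vertices are now incident to two pages each, and (I3) covers the inner vertices. ∎

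The invariants are chosen so that the interior of a triangle can take the place of a single vertex.

**Lemma 4.** *Let $\Gamma$ be a book embedding of a graph in which a vertex $s$ has exactly three edges $sa,sb,sc$, lying on three distinct pages. Let $T$ be a plane triangulation with outer triangle $abc$ such that $T^-$ has a valid embedding. Then we can replace $s$ and its edges by the inner vertices of $T$ and their edges so that*

1. *the result is a book embedding in which the inner vertices of $T$ occupy the position of $s$;*
2. *every inner vertex of $T$ is incident to at most three pages; and*
3. *no other vertex becomes incident to an additional page.*

*Proof.* Let $S$ be the sequence of inner vertices in the valid embedding of $T^-$, and put $S$ in place of $s$. Identify the pages that this embedding uses at $a,b,c$ with the pages of $sa,sb,sc$, respectively. Keep all its other pages distinct from those of $\Gamma$. Statements 2 and 3 are immediate, so it remains to exclude crossings.

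A new edge with both ends in $S$ passes over vertices of $S$ only, so it crosses no old edge. A new edge from $S$ to $a$ lies on the page of $sa$ and crosses the same old edges as $sa$ did. The same holds for $b$ and $c$.

Now consider two new edges on a common page. If both have their ends in $S$, their relative position is unchanged. If both leave $S$, they end at the same corner of $abc$, by (I2). Finally, suppose one leaves $S$ from a vertex $p$ and the other has both ends in $S$. They cross if and only if the second passes over $p$. This condition does not depend on the position of the corner outside $S$, so it is excluded by the embedding of $T^-$. ∎

We prove Lemma 3 by induction. First we choose a subtriangulation of $G$, the *skeleton*, and embed it on $X,Y,Z$ so that all but one of its inner vertices use at most two pages (Section 3). Then we add a degree-three *placeholder* to every nonempty face of the skeleton and expand it using Lemma 4 (Section 4).

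## 3 Embedding a skeleton

A triangle of $G$ other than $xyz$ is *separating* if it has a vertex in its interior. The interiors of any two triangles are nested or disjoint. So deleting all vertices inside separating triangles leaves a triangulation with outer face $xyz$ and without separating triangles, which we call the *core* of $G$. If $G$ has an inner vertex, then so does its core. In this case the core is either $K_4$ or 4-connected.

We use the following consequence of Thomassen's theorem on Tutte paths.

**Theorem 5** (Thomassen [10])**.** *Let $J$ be a 2-connected plane graph with outer cycle $C$, let $u\ne v$ be vertices of $C$, and let $e$ be an edge of $C$. Then $J$ has a path $P$ from $u$ to $v$ through $e$ with the following property. Every component of $J-V(P)$ has at most three neighbors on $P$, and at most two if it contains a vertex of $C$.*

The *apex* of an outer edge of a triangulation is the third vertex of the inner face at that edge.

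**Lemma 6.** *Let $H$ be a 4-connected plane triangulation with outer triangle $xyz$, and let $r$ be the apex of $xy$. Then $r$ is not adjacent to $z$. Moreover, $H-\{x,y,z\}$ has a Hamiltonian path from the apex of $zx$ to the apex of $yz$ that contains an edge from $r$ to a neighbor of $x$.*

*Proof.* As $H$ has no separating triangle, the only inner vertex adjacent to two given outer vertices is the apex of the edge between them. If an inner vertex were adjacent to all three, then $H$ would be $K_4$. Hence the three apexes are distinct, and $r$ is not adjacent to $z$.

The inner neighbors of $x$, $y$, and $z$ form paths $L_x$, $L_y$, and $L_z$. These meet only in the apexes, so their union is a cycle $C$. The graph $J=H-\{x,y,z\}$ is bounded by $C$ and all its inner faces are triangles. Thus $J$ is 2-connected. Apply Theorem 5 to the apexes of $zx$ and $yz$ and to the edge of $L_x$ at $r$. The resulting path $P$ contains all three apexes.

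Suppose that $J-V(P)$ has a component $D$. If $D$ avoids $C$, then it has no neighbor among $x,y,z$, and so it has at most three neighbors in $H$.

Otherwise, $D$ has at most two neighbors on $P$. The vertices of $P$ cut $C$ into at least three subpaths. If $D$ meets the interior of such a subpath, then both ends of the subpath are neighbors of $D$. Two different subpaths have at least three ends in total, so $D$ meets only one. This subpath has no apex in its interior. Hence $D$ has only one neighbor among $x,y,z$, and again at most three neighbors in $H$.

In both cases, at most three vertices separate $D$ from an outer vertex, which contradicts 4-connectivity. So $P$ is Hamiltonian. ∎

A *skeleton* of $G$ is a subgraph $H$ that is a triangulation with outer face $xyz$, together with a path $q_1,\dots,q_m$ through all inner vertices of $H$ and a vertex $r=q_j$, such that:

- **(S1)** The triangles $xq_1z$, $yq_mz$, and $xry$ bound inner faces of $H$.
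- **(S2)** If $m>1$, then some neighbor of $r$ on the path is adjacent to $x$.
- **(S3)** If $r$ is adjacent to $z$, then $j=m$. If $xrz$ bounds a face of $H$, then it has no vertex of $G$ in its interior.

**Lemma 7.** *Every plane triangulation $G$ with an inner vertex has a skeleton.*

*Proof.* If the core of $G$ is 4-connected, then it is a skeleton by Lemma 6.

Otherwise, the core is a $K_4$ with inner vertex $r$. If the triangle $xrz$ is empty in $G$, then this $K_4$ is a skeleton with $m=1$.

In the remaining case, let $H'$ be the core of the triangulation formed by $xrz$ and its interior. We find a path through all inner vertices of $H'$ from the apex of $zx$ to the apex of $xr$, both taken in $H'$. If $H'=K_4$, the path is a single vertex. Otherwise, apply Lemma 6 to $H'$ with $(z,r,x)$ in the roles of $(x,y,z)$.

Let $H$ be the union of $H'$ and the core of $G$, and append $r$ to the path. Then (S1) holds, and the predecessor of $r$ is adjacent to $x$, which gives (S2). Finally, $r=q_m$ and $xrz$ is not a face of $H$, which gives (S3). ∎

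**Lemma 8.** *For a skeleton $H$, the graph $H^-$ has a book embedding on the pages $X,Y,Z$, with spine $x,q_1,\dots,q_m,y,z$, that satisfies (I2) and the following.*

- **(P1)** *Every edge on $X$ has both ends at or before $r$. Every edge on $Y$ has both ends at or after $r$.*
- **(P2)** *The only edge on $X$ at $r$ is $xr$.*

*Proof.* The path $x,q_1,\dots,q_m,y$ splits the triangle $xyz$ into two closed disks. The *lower* disk is bounded by this path and $xy$. The *upper* disk is bounded by this path, $yz$, and $zx$. The spine order agrees with the boundary order of both disks, so two edges in the same disk do not cross.

All edges at $z$ lie in the upper disk. As $xq_1z$ and $yq_mz$ are faces, all edges of $H^-$ at $x$ or $y$ lie in the lower disk. In particular, $xr$ and $ry$ do. An edge of $H^-$ in the lower disk that passes over $r$ would cross $xr$ or $ry$, so there is no such edge.

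Call an edge of $H^-$ *low* if it lies in the lower disk and is not of the form $q_iq_{i+1}$. Put a low edge on $X$ if its ends are at or before $r$, and on $Y$ otherwise. All other edges lie in the upper disk, and we put them on $Z$. This is a book embedding that satisfies (I2) and (P1).

Property (P2) is trivial for $m=1$. For $m>1$, no inner neighbor of $x$ comes after $r$, so (S2) says that $j>1$ and that $q_{j-1}$ is adjacent to $x$. A low edge $q_ir$ with $i<j-1$ would cross $xq_{j-1}$, which also lies in the lower disk. The edge $q_{j-1}r$ is on $Z$. This proves (P2). ∎

## 4 Reserving a place for every face

Fix a skeleton $H$ of $G$ and the embedding from Lemma 8. By (P1), every inner vertex $q_i\neq r$ is incident to at most two pages. We give it a new page $P_i$, which will hold only edges at $q_i$, and call $P_i$ the *home page* of $q_i$. The home pages of $x,y,z$ are $X,Y,Z$. The vertex $r$ has no home page.

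Call an inner face $f$ of $H$ *occupied* if it contains a vertex of $G$. For each occupied face $f$ we add a placeholder $s_f$ adjacent to the three corners of $f$. Let $H^+$ be the graph $H^-$ together with all placeholders and their edges.

**The default rule.** The edge from $s_f$ to a corner other than $r$ goes on the home page of that corner. This settles all faces that avoid $r$. We collect their placeholders in a set $A$.

**Faces at $r$.** For the edge $s_fr$ we borrow the home page of an outer vertex that is not a corner of $f$.

- If $z$ is not a corner of $f$, then $s_fr$ goes on $Z$. We collect these placeholders in a set $B$.
- If $z$ is a corner of $f$, then by (S3) we have $j=m$, and $x$ is not a corner of $f$. The edge $s_fr$ goes on $X$. We collect these placeholders in a set $C$.

The spine of $H^+$ is

$$x,\ A,\ q_1,\dots,q_{j-1},\ B,\ r,\ C,\ q_{j+1},\dots,q_m,\ y,\ z,$$

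with an arbitrary order inside each of $A$, $B$, and $C$. Note that $C$ is empty unless $r=q_m$.

**Lemma 9.** *This is a book embedding of $H^+$ that satisfies (I1) and (I2). Every $q_i$ is incident to at most three pages, and the three edges of each placeholder lie on distinct pages.*

*Proof.* Invariants (I1) and (I2) hold by construction. The vertex $r$ is incident to $X,Y,Z$ only. Every other $q_i$ is incident to at most $Z$, $P_i$, and one of $X,Y$. Distinct vertices have distinct home pages, and a borrowed page never belongs to a corner of the face. So each placeholder uses three distinct pages.

It remains to exclude crossings that involve a new edge. Each page $P_i$ holds a star, so only three pages need to be checked.

*Page $X$.* The new edges are of the form $xs$ with $s\in A\cup B$, or $rs$ with $s\in C$. An edge $xs$ can be crossed only by an edge that avoids $x$ and passes over $s$. By (P1) and (P2), an edge on $X$ that avoids $x$ either joins two of $q_1,\dots,q_{j-1}$ or joins $r$ to $C$. Neither kind passes over a vertex of $A\cup B$. An edge $rs$ with $s\in C$ passes over vertices of $C$ only, and their edges on $X$ all end at $r$. So this edge is not crossed either.

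*Page $Y$.* The new edges are of the form $sy$. By (P1), an edge on $Y$ that avoids $y$ joins two of $q_j,\dots,q_m$. If such an edge exists, then $j<m$ and $C$ is empty. So it passes over neither $y$ nor a placeholder, and it crosses no new edge.

*Page $Z$.* The new edges are of the form $sz$ with $s\in A\cup C$, or $sr$ with $s\in B$. An edge on $Z$ that avoids $z$ either joins two of $q_1,\dots,q_m$ or joins $B$ to $r$. Such an edge passes over no vertex of $A\cup C\cup\{z\}$, so it crosses no edge $sz$. An edge $sr$ with $s\in B$ passes over vertices of $B$ only, and their edges on $Z$ all end at $r$. So this edge is not crossed either. ∎

*Proof of Lemma 3.* We use induction on the number of inner vertices. Take a skeleton $H$ by Lemma 7 and embed $H^+$ by Lemma 9. If no face is occupied, then $H=G$ and we are done. This includes the base case $G=K_4$.

For an occupied face $f$, let $G_f$ be the triangulation formed by the boundary of $f$ and the part of $G$ inside it. It has at least one inner vertex. It has fewer inner vertices than $G$, because $r$ is not among them. By induction, $G_f^-$ has a valid embedding.

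Using Lemma 4, we replace the placeholders $s_f$ one at a time by the interiors of the graphs $G_f$. The result is a book embedding of $G^-$. Statement 1 of Lemma 4 preserves (I1), statement 3 preserves (I2), and statements 2 and 3 yield (I3). ∎

## 5 $k$-Trees

Fix $k\ge 3$ and let $N=2(k+1)k^k+1$. We build a $k$-tree $T_k$, starting from a $k$-clique of *depth* $0$. To each clique $K$ of depth $d\le 2k^2$ we attach $N$ new vertices, its *children*, each joined to all of $K$. For every child $u$ and every $w\in K$, we declare $K-w+u$ to be a clique of depth $d+1$.

Suppose that $T_k$ has a book embedding in which every vertex is incident to at most $k$ pages. We will derive a contradiction by finding smaller and smaller intervals of the spine that are reached on fewer and fewer pages.

A *bundle* on a clique $K$ is a triple $u^-,u,u^+$ of children of $K$, in this order along the spine, such that

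- no vertex of $K$ lies between $u^-$ and $u^+$; and
- for each $w\in K$, the edges $wu^-$, $wu$, and $wu^+$ lie on a common page $c(w)$.

The vertices of $K$ split the spine into $k+1$ parts, and there are at most $k^k$ ways to choose the pages of the edges from a child to $K$. By the choice of $N$, every clique of depth at most $2k^2$ has a bundle.

We refer to a bundle by its middle vertex $u$. Let $I(u)$ be the set of vertices strictly between $u^-$ and $u^+$. The *palette* $\Omega(u)$ is the set of pages that hold an edge between $K$ and $I(u)$. It contains all pages $c(w)$, and it has at most $k^2$ elements.

**Lemma 10.** *Let $u$ be a bundle on $K$, and let $w\in K$.*

**(a)** *An edge on $c(w)$ with one end in $I(u)$ has its other end in $I(u)\cup\{u^-,u^+,w\}$.*

**(b)** *The $k$ pages $c(v)$, for $v\in K$, are distinct, and $u$ is incident to no other page.*

**(c)** *Every bundle $t$ on $K-w+u$ lies inside $I(u)$, on one side of $u$. Moreover, $I(t)\subseteq I(u)$ and $\Omega(t)\subseteq\Omega(u)$.*

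*Proof.* An edge that violates (a) crosses $wu^-$ or $wu^+$.

Applying (a) to the edge $uv$, for $v\in K-w$, shows that $c(v)\ne c(w)$. So $u$ is incident to $k$ distinct pages, which is the maximum allowed. This proves (b).

For (c), the vertices $t^-,t,t^+$ are adjacent to $u$ and do not belong to $K\cup\{u^-,u^+\}$. By (a) and (b), they lie in $I(u)$, and so $I(t)\subseteq I(u)$. They lie on one side of $u$ because $u$ belongs to their clique. The page of an edge between $K-w$ and $I(t)$ is in $\Omega(u)$ by definition. The page of an edge at $u$ is in $\Omega(u)$ by (b). ∎

**Lemma 11.** *For every bundle $u$ on a clique $K$ of depth $d\le 2k^2-2$, there is a bundle $s$ on a clique of depth $d+2$ with $\Omega(s)\subsetneq\Omega(u)$.*

*Proof.* For each $w\in K$, choose a bundle $t_w$ on $K-w+u$. As $k\ge3$, two of these bundles, say $t_w$ and $t_{w'}$, lie on the same side of $u$. Among their six vertices, let $t^*$ be the one farthest from $u$. We may assume that it belongs to the bundle $t_w$.

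We claim that there are a vertex $v\in\{w,w'\}$ and a page $c\in\Omega(u)$ such that

1. the edge $ut_v$ is not on $c$; and
2. no edge between $K-v$ and $I(t_v)$ is on $c$.

By Lemma 10(a) and (c), the page $c(v)$ always satisfies condition 2. So if $ut_w$ is not on $c(w)$, we take $v=w$ and $c=c(w)$.

Otherwise, $ut^*$ is on $c(w)$ as well. This edge passes over all of $I(t_{w'})$ and over no vertex of $K$. Hence it crosses every edge between $K$ and $I(t_{w'})$. So for $v=w'$, both $c(w)$ and $c(w')$ satisfy condition 2. These pages are distinct, so one of them also satisfies condition 1. This proves the claim.

Write $t=t_v$. By conditions 1 and 2, no edge from $t$ to its clique $K-v+u$ is on $c$. By Lemma 10(b), applied to the bundle $t$, the vertex $t$ is not incident to $c$ at all.

Now let $s$ be a bundle on the clique $K-v+t$, which has depth $d+2$. By Lemma 10(c), we have $I(s)\subseteq I(t)$ and $\Omega(s)\subseteq\Omega(t)\subseteq\Omega(u)$. Neither $t$ nor a vertex of $K-v$ reaches $I(s)$ on $c$. Therefore $c\in\Omega(u)\setminus\Omega(s)$. ∎

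*Proof of Theorem 2.* Start with a bundle on the clique of depth $0$. Its palette has at most $k^2$ pages. After $k^2$ applications of Lemma 11 we obtain a bundle with an empty palette, which is impossible. So the local page number of $T_k$ is at least $k+1$. It is at most $k+1$ because every $k$-tree has a book embedding on $k+1$ pages [6]. ∎

## 6 Conclusions

We determined the maximum local page number for three classes: it is three for planar graphs, four for $K_5$-minor-free graphs, and $k+1$ for graphs of treewidth $k\ge3$.

Merker and Ueckerdt [8] also introduced the *union page number*, in which two edges on a page may cross if they belong to different connected components of that page. It lies between the local page number and the page number, so Theorem 2 determines its maximum for treewidth $k\ge3$ as well. For planar graphs, our construction does not decide whether its maximum is three or four, because a placeholder may connect the stars on several home pages.

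Our embeddings can also use a linear number of pages in total. It would be interesting to know whether a constant number of pages suffices when every vertex may be incident to only three of them.
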